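# Strength and Range of Hydrophobic Attraction in Two and More Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inverse relation between the strength and the range of hydrophobic attraction, seen earlier in simulations of a lattice model, is derived rigorously. The range is shown to decrease strictly with temperature, with an explicit lower bound on the rate. This holds in every dimension, for any number $q$ of solvent orientations, and throughout the hydrophobic phase. The greatest depth of the solvent-mediated potential increases at the same time. For $q\ge1100$ so does its depth at contact, throughout that phase on the square lattice, and on the diamond lattice above a temperature that is 299.7 K for the simulated parameters. The result on the range comes from a general property of Ising pair ferromagnets in a nonnegative field: both Griffiths inequalities hold for the deviations $\langle\sigma_x\rangle-\sigma_x$.

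## I. Introduction

A lattice model of hydrophobic attraction was solved in one dimension by Kolomeisky and Widom [1] and simulated in two and three by Barkema and Widom [2]. Each solvent molecule has $q$ orientations. A solute fits between two neighboring molecules only when both adopt one particular orientation, which lowers the energy by $u-w$ but costs entropy. Two solutes close together share that cost, and so they attract.

The main finding of Ref. 2, for $q=1100$ and temperatures up to 375 K, was that heating makes the attraction stronger and its range shorter. The model has since been treated in the Bethe–Guggenheim approximation [3]. No proof of the inverse relation appears to have been given for a lattice of two or more dimensions.

Schütz, Ispolatov, Barkema and Widom [4] showed that the solvent is an Ising ferromagnet in a temperature-dependent field. The hydrophobic phase lies above the temperature $T_*$ at which that field vanishes. Ising correlations in a field have a well-defined decay length [5], and on hypercubic lattices they have the Ornstein–Zernike form [6]. These results do not say how the length varies with $T$. Cooling weakens the field, which lengthens correlations by the Griffiths–Hurst–Sherman (GHS) inequality [7]. It also strengthens the coupling, which can shorten them.

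It is shown here that the net effect of cooling is always to lengthen them, in every dimension, for every $q>2$ and at all $T>T_*$. The quantitative statements are Eqs. (14), (17) and (19). Some restriction on $T$ is necessary, since in one dimension the range has a maximum slightly below $T_*$ [4]. The proof rests on the correlation inequalities (9) and (10), which contain GHS as a special case and are, to my knowledge, new.

The strength of the attraction varies in the opposite sense. This is elementary for the greatest depth of the potential, which occurs at zero separation. For the depth at contact it requires estimates specific to the lattice, and these are given for both lattices of Ref. 2.

Section II defines the model and lists the known inequalities that are used. The derivations are in Section III, and Section IV collects the results and states their limits.

## II. The model and its lattice-gas form

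The lattice is either hypercubic, in any dimension, or the four-coordinate sublattice of the simple cubic lattice used in Ref. 2, which as a graph is the diamond lattice. Its coordination number is $c$ and its bonds have unit length. The number of bonds in a shortest path from site $i$ to site $j$ is $d_{ij}$.

Put $n_x=1$, and call the site $x$ occupied, if its molecule has the special orientation. Otherwise put $n_x=0$. Summing over the other $q-1$ orientations gives the weight

$$\exp\Big(K\sum_{xy}n_xn_y+\mu\sum_xn_x\Big),\qquad K=\frac{u-w}{kT},\quad \mu=-\ln(q-1),\tag{1}$$

where the first sum is over bonds. Averages are taken in a finite region $\Lambda$ with all outside sites empty, and $\Lambda$ is then allowed to fill the lattice.

A list of sites used as a subscript denotes a product, as in $n_A=\prod_{x\in A}n_x$, and $\langle F;H\rangle$ denotes a covariance. Write $\rho_x=\langle n_x\rangle$, $m_x=1-2\rho_x$ and $G_{ij}=\langle n_i;n_j\rangle$. The value of $\rho_x$ on the infinite lattice is $\rho$.

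Solutes sit on bonds. The solvent-mediated potential between solutes on bonds $b$ and $b'$, and the solubility, are [1,2]

$$W(b,b')=-kT\ln\frac{\langle n_bn_{b'}\rangle}{p_{11}^2},\qquad \Sigma=p_{11}e^{-v/kT},\tag{2}$$

where $p_{11}=\langle n_b\rangle$ and $v$ is the solute–solvent energy.

In the spins $\sigma_x=1-2n_x$, Eq. (1) is an Ising model [4] with dimensionless coupling and fields

$$J=K/4,\qquad h_x=-\mu/2-c_xK/4,\tag{3}$$

where $c_x\le c$ is the number of neighbors of $x$ in $\Lambda$. All the fields are nonnegative when

$$K\le K_*=\frac2c\ln(q-1),\qquad\text{that is,}\qquad T\ge T_*=\frac{c(u-w)}{2k\ln(q-1)}.\tag{4}$$

This is assumed from now on. For $T>T_*$ the bulk field is nonzero, so the infinite-lattice state does not depend on the boundary condition [8].

Three known results are used.

1. By Griffiths' inequalities [8], $m_x\ge\tanh h_x$, and $m_x$ cannot increase when bonds are deleted at fixed fields. In particular $\rho<1/2$ for $T>T_*$.

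2. By the Fortuin–Kasteleyn–Ginibre (FKG) inequality [9], increasing functions of the $n_x$ are positively correlated, even when some $n_x$ are held fixed. Their averages therefore increase with $K$ and with $\Lambda$. A further consequence [10] is
$$0\le\langle n_A;n_B\rangle\le\sum_{i\in A,\,j\in B}G_{ij}.\tag{5}$$

3. Graham's inequality [5] for nonnegative fields reads
$$G_{ij}\ge4G_{ix}G_{xj}.\tag{6}$$

## III. Inequalities

### A. Centered variables

In this subsection $\Lambda$ is any finite graph, with arbitrary $J_{xy}\ge0$ and $h_x\ge0$. Lists of sites may contain repetitions.

Let $\phi_x=n_x-\rho_x=(\langle\sigma_x\rangle-\sigma_x)/2$. Following Ginibre, Percus and Lebowitz [11], take an independent copy $n'$ of the system, denote the joint average by $\langle\!\langle\cdot\rangle\!\rangle$, and set

$$t_x=n_x-n'_x,\qquad s_x=n_x+n'_x,\qquad \bar s_x=s_x-2\rho_x .$$

Then $\phi=(\bar s+t)/2$ and $\phi'=(\bar s-t)/2$. The joint Ising weight is

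$$\prod_xe^{2h_x(1-s_x)}\prod_{xy}(1+f_{xy}),\qquad f_{xy}=e^{2J_{xy}[t_xt_y+(1-s_x)(1-s_y)]}-1.\tag{7}$$

If $t_x\ne0$ then $s_x=1$. Hence $f_{xy}=0$ when exactly one of $t_x,t_y$ is nonzero.

Expand the second product in (7) as a sum over sets of bonds, and let $C$ be the set of sites joined by the chosen bonds to a given site $a$. If $t_a\ne0$, a term survives only if $t=\pm1$ and $s=1$ throughout $C$. The bonds outside $C$ can be resummed. They give two independent copies of the Ising model on $\Lambda\setminus C$, with unchanged fields. Thus, for any function $H$,

$$\langle\!\langle t_aH\rangle\!\rangle=\sum_{C\ni a}\Big(\frac{Z_{\Lambda\setminus C}}{Z_\Lambda}\Big)^2\sum_{\tau\in\{\pm1\}^C}U_C(\tau)\,\tau_a\,\langle\!\langle H_{C,\tau}\rangle\!\rangle_{\Lambda\setminus C}.\tag{8}$$

Here $Z$ is the Ising partition function and $H_{C,\tau}$ is $H$ with $t=\tau$ and $s=1$ on $C$. The factor $U_C$ is

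$$U_C(\tau)=\sum_\gamma\prod_{xy\in\gamma}\big(e^{2J_{xy}\tau_x\tau_y}-1\big),$$

summed over the connected subgraphs $\gamma$ with vertex set $C$. It is an even polynomial in $\tau$ with nonnegative coefficients. Therefore $\sum_\tau U_C\tau_A$ is nonnegative, and it vanishes when $A$ has odd length. Equation (8) is a spin version of the conditioning on a cluster familiar from random-current arguments [7,12].

We now show, by induction on the number of sites, that

$$\langle\!\langle t_A\,\bar s_B\rangle\!\rangle\ge0\qquad\text{for all }A,B.\tag{9}$$

Suppose first that $A$ is not empty, and apply (8) at some $a\in A$. On $C$, each factor $\bar s_x$ becomes $m_x\ge0$. Outside $C$, write

$$\bar s_x=\big(s_x-2\rho_x^{\Lambda\setminus C}\big)+2\big(\rho_x^{\Lambda\setminus C}-\rho_x\big).$$

The first term is the centered variable of the smaller system. The second is a nonnegative constant, by Griffiths' inequalities. Expanding the products gives a nonnegative combination of averages of the form (9) on $\Lambda\setminus C$, and the induction hypothesis applies.

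If $A$ is empty, use $\bar s=\phi+\phi'$ to write the average as a sum of products $\langle\phi_{B_1}\rangle\langle\phi_{B_2}\rangle$. Since $\langle\phi_a'\rangle=0$, each nontrivial factor has the form

$$\langle\phi_a\phi_D\rangle=\Big\langle\!\!\Big\langle t_a\prod_{x\in D}\tfrac12(\bar s_x+t_x)\Big\rangle\!\!\Big\rangle .$$

This is nonnegative by the case just treated, which completes the proof of (9).

The difference $\phi_A-\phi'_A$ is a polynomial in $t$ and $\bar s$ with nonnegative coefficients. Also $\langle\phi_A;\phi_B\rangle=\frac12\langle\!\langle(\phi_A-\phi_A')(\phi_B-\phi_B')\rangle\!\rangle$. It follows that *for every Ising pair ferromagnet in nonnegative fields, and all lists $A$ and $B$,*

$$\boxed{\ \langle\phi_A\rangle\ge0,\qquad\langle\phi_A\phi_B\rangle\ge\langle\phi_A\rangle\langle\phi_B\rangle.\ }\tag{10}$$

With three factors in all, this is the GHS inequality. The dependence of $G_{ij}$ on $K$ involves four.

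### B. Range

Return to the model (1) in a finite region, and let $i\ne j$. Equation (8) gives

$$G_{ij}=\tfrac12\langle\!\langle t_it_j\rangle\!\rangle=\tfrac12\sum_{C\ni i,j}\Big(\frac{Z_{\Lambda\setminus C}}{Z_\Lambda}\Big)^2\sum_\tau U_C\,\tau_i\tau_j .\tag{11}$$

Only the ratio of partition functions depends on $\mu$, and

$$\frac{\partial}{\partial\mu}\ln\Big(\frac{Z_{\Lambda\setminus C}}{Z_\Lambda}\Big)^2=\sum_{x\in\Lambda}m_x-\sum_{x\in\Lambda\setminus C}m_x^{\Lambda\setminus C}\ge\sum_{x\in C}m_x .$$

Each connected $C$ in (11) has at least $d_{ij}+1$ sites, and $m_x\ge1-2\rho$ by FKG. Hence

$$\frac{\partial G_{ij}}{\partial\mu}\ge\big[m_i+m_j+(d_{ij}-1)(1-2\rho)\big]G_{ij}.\tag{12}$$

We next compare the two derivatives

$$\frac{\partial G_{ij}}{\partial K}=\sum_{xy}\langle\phi_i\phi_j;n_xn_y\rangle,\qquad \frac{\partial G_{ij}}{\partial\mu}=\sum_x\langle\phi_i\phi_j;n_x\rangle .$$

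In the doubled system $\phi_i\phi_j-\phi_i'\phi_j'=\frac12(t_i\bar s_j+\bar s_it_j)$ and $n_xn_y-n_x'n_y'=\frac12(t_xs_y+s_xt_y)$. If $S_x$ is the sum of $s_y$ over the neighbors of $x$, it follows that

$$\frac{\partial G_{ij}}{\partial K}-\frac12\frac{\partial G_{ij}}{\partial\mu}=\frac18\sum_x\langle\!\langle(t_i\bar s_j+\bar s_it_j)\,t_x\,(S_x-1)\rangle\!\rangle .\tag{13}$$

Consider the terms that contain $t_i\bar s_j$. For $x\ne i$, apply (8) at $i$. The sum over $\tau$ vanishes unless $x\in C$. In that case $x$ has a neighbor in $C$, at which $s=1$, and this cancels the $-1$. Every remaining term is nonnegative, exactly as in the proof of (9).

For $x=i$, the part containing $S_i$ is nonnegative by (9), since $s_y=\bar s_y+2\rho_y$. Because $t_i^2=n_i+n_i'-2n_in_i'$, the other part is

$$-\langle\!\langle t_i^2\bar s_j\rangle\!\rangle=-2m_iG_{ij}.$$

The terms that contain $\bar s_it_j$ are treated in the same way. The right side of (13) is therefore at least $-\frac14(m_i+m_j)G_{ij}$. Combining this with (12) gives

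$$\boxed{\ \frac{\partial G_{ij}}{\partial K}\ge\Big(\frac12-\rho\Big)\,d_{ij}\,G_{ij}.\ }\tag{14}$$

Let $T_*\le T_1<T_2$, with corresponding couplings $K_1>K_2$. Integration of (14) yields

$$G_{ij}(T_2)\le e^{-\lambda d_{ij}}\,G_{ij}(T_1),\qquad\lambda=\int_{K_2}^{K_1}\Big(\frac12-\rho\Big)dK>0.\tag{15}$$

This holds in every $\Lambda$, and hence on the infinite lattice.

To pass from $G$ to $W$, let $\Gamma=\sum_{i\in b,\,j\in b'}G_{ij}$. For $b=xy$ we have $n_b=\rho^2+\rho(\phi_x+\phi_y)+\phi_x\phi_y$. Equations (10) and (5) then give

$$\rho^2\Gamma\le\langle n_b;n_{b'}\rangle\le\Gamma .$$

The ratio $g=\langle n_bn_{b'}\rangle/p_{11}^2$ lies between $1$ and $1/p_{11}$, so $p_{11}(g-1)\le\ln g\le g-1$. Therefore

$$\frac{\rho^2}{p_{11}}\,\Gamma\le-\frac{W(b,b')}{kT}\le\frac{\Gamma}{p_{11}^2}.\tag{16}$$

For neighboring sites, the term $C=\{i,j\}$ in (11) bounds $G_{ij}$ away from zero uniformly in $\Lambda$. By (6), every $G_{ij}$ is then positive and decays no faster than exponentially. In particular $W<0$ at all separations.

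Let $r$ be the distance between the midpoints of $b$ and $b'$. Every $d_{ij}$ occurring in $\Gamma$ is at least $r-1$, so (15) and (16) give

$$0<\frac{W(b,b';T_2)}{W(b,b';T_1)}\le\text{const}\times e^{-\lambda r},\tag{17}$$

with a constant that does not depend on $b$ or $b'$. This comparison is unaffected by oscillations of the force with distance.

The range in the direction of a lattice translation $a$ is defined by

$$\frac1{\xi}=-\lim_{N\to\infty}\frac{\ln|W(b,b'+Na)|}{N|a|}.\tag{18}$$

By (6) and (16), this $|W|$ is within constant factors of $G_{i,i+Na}$. By (6) again, $-\ln(4G_{i,i+Na})$ is subadditive in $N$. The limit therefore exists and is finite, and it is positive for $T>T_*$ by (15) with $T_1=T_*$. Finally (17) shows that *in every such direction, for every $q>2$ and all $T_*<T_1<T_2$,*

$$\boxed{\ \frac1{\xi(T_2)}-\frac1{\xi(T_1)}\ge\int_{K_2}^{K_1}\Big(\frac12-\rho\Big)dK>0.\ }\tag{19}$$

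### C. Strength and solubility

For a finite set $A$, define

$$\delta_A=\frac{\partial\ln\langle n_A\rangle}{\partial K}=\sum_{b'}\frac{\langle n_A;n_{b'}\rangle}{\langle n_A\rangle}.$$

By (5), and (15) with $T_1=T_*$, the sum converges uniformly in $\Lambda$ and locally uniformly in $T>T_*$. Differentiation thus commutes with the infinite-lattice limit.

Let $L$ be the three sites of two bonds that share an end, and let $\eta=p_{11}/\rho$. The FKG inequality, with the middle site held occupied, gives

$$\langle n_L\rangle\ge p_{11}^2/\rho=\eta\,p_{11}.\tag{20}$$

Keep in $\delta_b$ only the bond $b$ itself and the $2c-2$ bonds that touch it. Then

$$\delta_b\ge1+\eta\,[\,2c-2-(2c-1)\rho\,]>1.\tag{21}$$

This has two consequences on every lattice considered, for all $T>T_*$. First, $d\ln\Sigma/d(1/kT)=(u-w)\delta_b-v$, so the solubility decreases strictly with $T$ whenever $v\le u-w$. Second, the greatest depth of the potential, which is its value $-W(b,b)=kT\ln(1/p_{11})$ at zero separation, increases strictly with $T$.

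The closest distinct positions of two solutes are perpendicular bonds with a common end, at $r=\sqrt2/2$. Let $L$ now refer to such a pair. The potential at contact is $W_c=-kT\ln g_c$, with $g_c=\langle n_L\rangle/p_{11}^2\ge1/\rho$, and

$$-\frac{dW_c}{dT}=kK\Big[\frac{\ln g_c}{K}+2\delta_b-\delta_L\Big].\tag{22}$$

For the rest of this section $c=4$ and $q\ge1100$, so that $K_*>3.5$.

Suppose that $\rho\le0.15$. Then the first two terms in the bracket add up to more than 4. Indeed (21) gives $2\delta_b\ge2+9.9\eta$, which suffices if $\eta\ge0.21$. For $\eta<0.21$, note that an occupied site is either isolated or on an occupied bond, so $\rho\le e^\mu+4\eta\rho$. Since $\mu=-2K_*$,

$$\frac{\ln g_c}K\ge\frac{\ln(1/\rho)}{K_*}\ge2+\frac{\ln(1-4\eta)}{K_*}\ge2-2.5\eta,$$

and the sum again exceeds 4.

The last term, $\delta_L$, is the increase in the mean number of occupied bonds when $L$ is required to be occupied. Let $E$ be the number of bonds within the occupied cluster that contains $L$. Given that cluster, the rest of the system is a lattice gas in a smaller region with an empty boundary. By FKG, $\delta_L\le\langle E\mid n_L=1\rangle$.

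Both $\rho_x$ and this conditional mean increase with $K$. It therefore suffices to show that

$$\rho_x\le0.15,\qquad\langle(E-4)\,n_L\rangle\le0\tag{23}$$

in every large $\Lambda$ at a single temperature. Then $-dW_c/dT>0$ at all higher temperatures.

A finite set of $V$ sites with $2\ell$ bonds leaving it has $2V-\ell$ internal bonds. If it is connected, the probability that it is an occupied cluster is $\zeta^Vy^\ell$ times the probability that it and all its neighbors are empty, where

$$\zeta=e^{\mu+2K},\qquad y=e^{-K}.$$

### D. The square lattice

Take $T=T_*$, so that $\zeta=1$ and $y=(q-1)^{-1/2}\le0.030165$. In spin language this is the zero-field model with plus boundary condition. A cluster with its holes filled is the interior of a self-avoiding polygon. By Peierls' argument [8], a given polygon of perimeter $2\ell$ occurs with probability at most $y^\ell$. Its area $V$ is at most $\ell^2/4$.

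Let $P_\ell$ be the number of such polygons up to translation. Counting closed walks without reversals gives $P_\ell\le9^\ell/(3\ell)$. The published enumerations [13] give Table I, together with $P_2=1$, $P_3=2$, $P_4=7$, and $P_\ell\le15268\cdot6^{\ell-9}$ for $9\le\ell\le16$.

**Table I.** Numbers of polygons of perimeter $2\ell$, by area.

| $\ell$ | Numbers for $V=\ell-1,\ \ell,\ \ell+1,\dots$ |
|---|---|
| 5 | 18, 8, 2 |
| 6 | 55, 40, 22, 6, 1 |
| 7 | 174, 168, 134, 72, 30, 8, 2 |
| 8 | 566, 676, 656, 482, 310, 151, 68, 22, 6, 1 |

The first condition in (23) follows from

$$\rho_x\le y^2+4y^3+28y^4+\sum_{\ell\ge5}\frac{\ell}{12}(9y)^\ell<0.002 .$$

The set $L$ and its neighbors make up ten sites. So the cluster is exactly $L$, with $E=2$, with probability at least $0.98y^4$. Hence

$$y^{-4}\langle(E-4)n_L\rangle\le-1.96+\sum_{\ell\ge5}a_\ell\,y^{\ell-4},\tag{24}$$

where $a_\ell$ is the sum of the positive part $(2V-\ell-4)_+$ over the polygons that enclose $L$. Polygons with $\ell=4$ contribute nothing to this sum.

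For $\ell=5$, the eight shapes of area 5 contain five bent triples each, and the two of area 6 contain eight each. A bent triple has four orientations, so $a_5=(40\cdot1+16\cdot3)/4=22$.

In general, by inclusion and exclusion, the number of triples of one orientation is $V-\ell$ plus the number of convex corners of the corresponding type. There are at most $\ell+2$ convex corners in all. The average over orientations is therefore at most $V-(3\ell-2)/4$, and Table I gives

$$a_6\le608,\qquad a_7\le7827,\qquad a_8\le79782 .$$

The terms of (24) with $5\le\ell\le8$ total less than 1.50.

For larger $\ell$, the triple has at most $(\ell-2)^2/4$ positions in the bounding rectangle, so

$$a_\ell\le\tfrac18P_\ell\,(\ell-2)^2(\ell-4)(\ell+2).$$

For $9\le\ell\le16$ the resulting terms are bounded by a geometric series with first term 0.129 and ratio 0.31. For $\ell\ge17$ the general bound on $P_\ell$ gives a first term below 0.04 and a ratio below 0.36. The whole sum in (24) is less than $1.50+0.19+0.07=1.76$, so (23) holds.

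*On the square lattice with $q\ge1100$, the depth $-W_c$ increases strictly with $T$ for all $T>T_*$.*

### E. The diamond lattice

Let $T_0$ be the temperature at which $\zeta=0.72$, namely $kT_0=2(u-w)/\ln[0.72(q-1)]$. There $y\le0.0356$.

The probability that a set containing $L$ is empty, together with its neighbors, is greatest for $L$ itself. The second condition in (23) therefore holds if

$$R=\sum_{C\supset L}(2j+2-\ell)_+\,\zeta^jy^{\ell-4}\le2,\tag{25}$$

where $C$ runs over finite connected sets and $j=V-3$. To bound $R$ we need the largest $V$ for a given $\ell$, and the number of sets.

**Volume.** Slice the diamond lattice into planes normal to a cubic axis. The bonds between consecutive planes form disjoint parallel zigzag chains. The chains just below a plane are perpendicular to those just above it.

Let $C$ have $V_i$ sites in plane $i=1,\dots,I$. Let it have $\ell_i$ maximal runs along the chains between planes $i$ and $i+1$, for $i=0,\dots,I$. Each run ends in two outgoing bonds, so $\sum_i\ell_i=\ell$. Put $M_i=\ell_0+\dots+\ell_{i-1}$.

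A run alternates between two planes, so $|V_{i+1}-V_i|\le\ell_i$. This gives $V_i\le\min(M_i,\ell-M_i)$. A run below plane $i$ and a run above it share at most one site, so also $V_i\le\ell_{i-1}\ell_i$. The geometric mean of the two bounds gives

$$V\le\sum_i\frac{\ell_{i-1}+\ell_i}2\sqrt{\min(M_i,\ell-M_i)}\le\int_0^\ell\!\sqrt{\min(M,\ell-M)}\,dM=\frac{\sqrt2}3\,\ell^{3/2}.\tag{26}$$

The second inequality holds because the sum is the trapezoidal rule for a concave function.

The shortest circuit has six sites. A nonzero term of (25) has at least five internal bonds, and so has $V\ge6$ and, by (26), $\ell\ge6$. We may therefore put $y=0.0356$.

**Counting.** Reconstruct $C$ from $L$ by testing one site at a time. Always test a lowest untested neighbor of the part already found, breaking ties by a fixed rule. Record 1 if the site belongs to $C$ and 0 otherwise. The record determines $C$, and it has $j$ ones and at most $2\ell$ zeros.

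The record ends in a zero. Indeed, the highest sites tested lie above all of $C$, and once the first of them is tested no lower site remains to be tested. Pad the record with zeros until it has $2\ell$ of them. This gives the first of the two bounds

$$\#\{C\text{ with given }j,\ell\}\le\binom{j+2\ell-1}{j},\qquad\sum_C\theta^j(1-\theta)^{2\ell}\le1\quad(0<\theta<1).\tag{27}$$

The second is the standard percolation bound [14]. Each term is at most the probability of obtaining $C$ when the tested sites are occupied independently with probability $\theta$.

The same bound, started from a single site with $\theta=\zeta$, gives $\rho_x\le\zeta\,[y/(1-\zeta)^2]^2<0.15$, since every cluster has $\ell\ge2$. This is the first condition in (23).

**The sum.** We split $R$ into three ranges of $\ell$.

For $\ell=6,7,8,9,10$, Eq. (26) gives $j\le3,5,7,9,11$. The first bound in (27) shows that these five values of $\ell$ contribute less than 0.35, 0.48, 0.32, 0.17 and 0.08, respectively.

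For $11\le\ell\le28$, use the second bound with $\theta=0.4$. The total contribution is at most the maximum, over this range, of

$$F(\ell)=(2j_\ell+2-\ell)\,(1.8)^{j_\ell}\,(y/0.36)^\ell\,y^{-4},\qquad j_\ell=\tfrac{\sqrt2}3\ell^{3/2}-3 .$$

Its logarithmic derivative is

$$\frac{\sqrt{2\ell}-1}{2j_\ell+2-\ell}+\sqrt{\ell/2}\,\ln1.8-\ln(0.36/y).$$

This is less than $0.2+1.8-2.31$ for $11\le\ell\le18$, and less than $0.1+2.2-2.31$ for $18\le\ell\le28$. The maximum is therefore $F(11)<0.46$.

For $\ell\ge29$, replace $(2j+2-\ell)_+$ by $2j$ and sum the first bound over all $j$. The result is

$$\frac{4\zeta}{(1-\zeta)y^4}\sum_{\ell\ge29}\ell\Big[\frac y{(1-\zeta)^2}\Big]^\ell<0.05 .$$

Altogether $R<1.91$, which proves (25).

*On the diamond lattice with $q\ge1100$, the depth $-W_c$ increases strictly with $T$ for all $T\ge T_0$.*

For sufficiently large $q$ this extends to all $T>T_*$. In a Cayley graph of a finitely presented group with one end, the number of minimal cutsets separating a site from infinity grows at most exponentially with their size [15]. The diamond lattice is such a graph, its group being generated by the inversions through the midpoints of the four bonds at a site. Peierls' argument at $T_*$, together with (26), then gives $\rho_x=O(y^2)$ and $\langle(E-4)n_L\rangle\le-2y^4+O(y^6)$. So (23) holds when $y$ is small enough.

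## IV. Summary and conclusions

The two Griffiths inequalities have been extended to the centered variables of an Ising pair ferromagnet in a nonnegative field. The same method shows that every density covariance of the attractive lattice gas grows with the coupling at fixed activity, throughout the gas phase. The logarithmic rate of growth is at least $\frac12-\rho$ per lattice step.

It follows that the range of the hydrophobic attraction decreases strictly on heating, while the greatest depth of the potential increases. Both statements hold in every dimension, for every $q>2$ and at all $T>T_*$. Wherever the depth at contact has also been shown to increase, any two isotherms of $W$ reverse their order with distance: the hotter one is deeper at contact, and shallower by an exponentially growing factor at large separation.

For the parameters of Ref. 2, $q=1100$ and $(u-w)/k=1000$ K, one has $T_*=285.6$ K and $T_0=299.7$ K. The results thus cover the simulated temperatures from 300 K to 375 K on both lattices. Over that interval $1/\xi$ rises by at least 0.33 per lattice spacing on the square lattice. The runs at 275 K lie below $T_*$, where the equilibrium state has $p_{11}\ge\rho^2>1/4$, so their values $p_{11}\approx4\times10^{-5}$ must describe a metastable solvent.

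The increase of the depth at contact has not been proved for $q<1100$ or on the other hypercubic lattices. For $q=1100$ it also remains unproved between 285.6 K and 299.7 K on the diamond lattice. The result on the range is subject to none of these restrictions.
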